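\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\pa}{{\pi(\alpha)}}
\newcommand{\pb}{{\pi(\beta)}}
\newcommand{\andd}{\quad\text{and}\quad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[A short proof of the affinization theorem]{A short proof of the affinization theorem for invariant affine reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

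\begin{abstract}
Azam, Hosseini and Yousofzadeh proved that the extended affinization of a division invariant affine reflection algebra, with respect to a suitable automorphism of finite order, is an invariant affine reflection algebra, and that it inherits indecomposability of the root system. We give a short proof of their theorem under the original hypotheses. It needs no computation along orbits of roots and no structure theory of root systems. Beyond linear algebra, it uses only the basic representation theory of $\mathfrak{sl}_2$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{\bf Introduction}

Invariant affine reflection algebras, abbreviated IARA's, were introduced by E.~Neher \cite{Ne}. They give a common framework for affine Kac--Moody algebras, {\it extended affine Lie algebras} \cite{AABGP} and {\it locally extended affine Lie algebras} \cite{MY}.

A basic source of such algebras is {\it affinization}, in which a twisted loop algebra is enlarged by central elements and degree derivations. V.~Kac built the affine algebras from the finite dimensional simple ones in this way \cite[Chapter 8]{Kac}. B.~Allison, S.~Berman and A.~Pianzola \cite{ABP} took an extended affine Lie algebra as the input. S.~Azam, S.~R.~Hosseini and M.~Yousofzadeh \cite{AHY} then allowed any division IARA, replaced the Laurent polynomials by a commutative algebra graded by a torsion free abelian group, and proved that the output is an IARA. This is Theorem 6.21 in the arXiv version of \cite{AHY}, whose numbering we follow, and Theorem 7.21 in the journal version. It is applied, for instance, in \cite[Theorem 3.20]{AFI}, and affinization of superalgebras is studied in \cite{AD}. We know of no other proof in this generality.

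In this paper, we prove that theorem directly from the axioms. Three of its assertions require an argument.

The first is that opposite root spaces contain vectors whose bracket is a nonzero toral element. In \cite{AHY}, a weight vector is split along the orbits of the automorphism on the roots, and the pieces are treated through twisted sums that depend on the orbit lengths (Lemmas 3.2--3.4, 3.7, 4.1, 4.2, 4.4, 4.7 and 4.8 there). We use instead that averaging over the automorphism commutes with projecting onto the zero root space. The computation is then the single line (\ref{key}).

The second is local nilpotency. As in \cite[Lemma 3.32]{ABP} and \cite{AHY}, we reduce it to the finiteness of a set of inner products. In \cite{AHY}, finiteness is drawn from Neher's theory of affine reflection systems \cite{Ne} and the classification of locally finite root systems \cite{LN}. But any bound on the Cartan integers is enough, and comparing two roots in one string gives the bound $6$.

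The third is indecomposability. For this, \cite{AHY} uses the structure theorem \cite[Theorem 1.13]{AYY} and refers to an adaptation of the proof of \cite[Proposition 2.6(ii)]{AY}, while \cite{ABP} passes to a finite root system. We need only one reflection and a linear span.

Section \ref{pre} contains the definitions and the bound on Cartan integers. Section \ref{auto} has one lemma for each of the three assertions. In Section \ref{aff}, we recall the construction and deduce the theorem. Our statement differs from that of \cite{AHY} in one detail: if the automorphism has no nonzero fixed point, the root $0$ must be added to the formula for the new root system. Section \ref{example} shows that this case occurs.

\section{\bf Preliminaries}\label{pre}

In this section, we recall the axioms and prove the one fact about root systems that we need. The ground field $\F$ has characteristic zero, and $W^\star$ is the dual of a vector space $W$. For a subset $S$ of a space with a symmetric bilinear form, put
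\[
S^\times:=\{\alpha\in S\mid(\alpha,S)\neq\{0\}\}.
\]
We call $S$ {\it indecomposable} if $S^\times$ has no partition into two nonempty, mutually orthogonal parts.

A {\it toral pair} $(\fg,T)$ consists of a Lie algebra $\fg$ and a (necessarily abelian) subalgebra $T$ such that $\fg=\bigoplus_{\alpha\in T^\star}\fg_\alpha$, where
\[
\fg_\alpha:=\{x\in\fg\mid[t,x]=\alpha(t)x\text{ for all }t\in T\}.
\]
Its {\it root system} is $R:=\{\alpha\mid\fg_\alpha\neq\{0\}\}$, which contains $0$ whenever $\fg\neq\{0\}$. If $\fg_0=T$, then $T$ is a {\it splitting Cartan subalgebra}.

\begin{DEF}[{\cite[Section 6.7]{Ne}, \cite[Definition 1.3]{AHY}}]
An {\it IARA} is a toral pair $(\fg,T)$, with $\fg\neq\{0\}$, which has the following properties.
\begin{itemize}
\item[(IA1)] $\fg$ carries an invariant symmetric bilinear form $(\cdot,\cdot)$, nondegenerate on both $\fg$ and $T$.
\item[(IA2)] If $0\neq\alpha\in R$, then $[e,f]\in T\setminus\{0\}$ for some $e\in\fg_\alpha$ and $f\in\fg_{-\alpha}$.
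\item[(IA3)] If $\alpha\in R$ and $(\alpha,\alpha)\neq0$, then $\ad x$ is locally nilpotent for all $x\in\fg_\alpha$.
\end{itemize}
It is a {\it division} IARA if in (IA2) every nonzero $e\in\fg_\alpha$ admits such an $f$.
\end{DEF}

The form on roots in (IA3) is obtained as follows. By invariance, $([x,y],t)=\alpha(t)(x,y)$ for $x\in\fg_\alpha$, $y\in\fg$ and $t\in T$. Hence $(\fg_\alpha,\fg_\beta)=\{0\}$ unless $\alpha+\beta=0$, and the form is nondegenerate on $\fg_0$. The same identity shows that a pair as in (IA2) has $(e,f)\neq0$, and that after rescaling $f$,
\begin{equation}\label{normal}
(e,f)=1\andd[e,f]=t_\alpha,
\end{equation}
where $t_\alpha$ is the unique element of $T$ with $\alpha=(t_\alpha,\cdot)$. By linearity, $t_\alpha$ exists for all $\alpha\in\spn_\F R$, and one sets $(\alpha,\beta):=(t_\alpha,t_\beta)$.

Let $\alpha,\beta\in R$ with $(\alpha,\alpha)\neq0$. We recall the standard fact that
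\begin{equation}\label{string}
n:=\frac{2(\beta,\alpha)}{(\alpha,\alpha)}\in\Z,\quad\text{and $\beta-k\alpha\in R$ for all integers $k$ from $0$ to $n$.}
\end{equation}
Indeed, the elements $e,f,t_\alpha$ of (\ref{normal}) span a copy of $\mathfrak{sl}_2$. The module generated by a nonzero $x\in\fg_\beta$ is spanned by the vectors $(\ad f)^i(\ad e)^jx$, so it is finite dimensional by (IA3). It lies in $\bigoplus_{k\in\Z}\fg_{\beta-k\alpha}$, and $2t_\alpha/(\alpha,\alpha)$ acts on the $k$-th summand as $n-2k$. In a finite dimensional $\mathfrak{sl}_2$-module, a weight $n$ is an integer, and all integers of the same parity from $n$ to $-n$ are weights \cite[Chapter VIII, \S1]{Bo}. This gives (\ref{string}).

In the next proof, the treatment of isotropic roots is the known Heisenberg argument; see \cite[Lemma 3.3 and Proposition 3.4]{MY}, where it is traced to \cite{AABGP} and \cite{AKY}. The constant $6$ is not optimal (compare \cite[Lemma I.2.6]{AABGP} and \cite[Lemma 3.2]{MY}), but it requires no positivity of the form.

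\begin{lem}\label{bound}
If $\alpha,\beta$ are roots of an IARA, then $2(\beta,\alpha)=n(\alpha,\alpha)$ for an integer $n$ with $|n|\leq6$.
\end{lem}

\begin{proof}
We may assume $b:=(\beta,\alpha)\neq0$. For $\gamma\in R$ with $(\gamma,\alpha)\neq0$, put
\[
r(\gamma):=\frac{(\gamma,\gamma)}{2(\gamma,\alpha)}.
\]
By (\ref{string}), $r(\gamma)$ is zero or the reciprocal of an integer. In particular, it is a rational number in $[-1,1]$.

Suppose $(\alpha,\alpha)=0$. Then $r(\beta+k\alpha)=r(\beta)+k$ whenever $\beta+k\alpha\in R$, so $M:=\bigoplus_{k\in\Z}\fg_{\beta+k\alpha}$ has only finitely many nonzero summands. Thus the elements $e,f$ of (\ref{normal}) act on $M\neq\{0\}$ by operators $E,F$ with $E$ nilpotent and $[E,F]=b\id_M$. If $N\geq1$ is minimal with $E^N=0$, then $0=[E^N,F]=NbE^{N-1}$, a contradiction.

So $(\alpha,\alpha)\neq0$. Let $n$ be as in (\ref{string}). Since $R=-R$, we may assume $n>0$. By (\ref{string}), there is a root $\gamma\in\beta+\Z\alpha$ for which $s:=2(\gamma,\alpha)/(\alpha,\alpha)$ is $1$ or $2$. Then $2\beta-n\alpha=2\gamma-s\alpha$. Pairing each side with itself and dividing by $-(\alpha,\alpha)$ gives the equality in
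\[
n^2-4n\leq n^2-4n\,r(\beta)=s^2-4s\,r(\gamma)\leq12.
\]
Hence $n\leq6$.
\end{proof}

\section{\bf Division IARA's and automorphisms}\label{auto}

From now on, $(\fg,T)$ is a division IARA with root system $R$, $m$ is a positive integer, and $\zeta\in\F$ is a primitive $m$-th root of unity. We fix an automorphism $\sigma$ of $\fg$ such that
\begin{itemize}
\item[(A1)] $\sigma^m=\id$,
\item[(A2)] $\sigma(T)=T$,
\item[(A3)] $\sigma$ preserves the form.
\end{itemize}
The eigenspaces $\fg^{\bar i}:=\ker(\sigma-\zeta^i)$ make up a $\Z_m$-grading of $\fg$. For a $\sigma$-stable subspace $H$ and $h\in\Z_m$, we write $H^h:=H\cap\fg^h$. By (A3), $(\fg^h,\fg^k)=\{0\}$ unless $h+k=0$. Therefore
\begin{equation}\label{pairing}
\text{if the form is nondegenerate on $H$, it pairs $H^h$ and $H^{-h}$ nondegenerately.}
\end{equation}

Let $\sigma$ act on $T^\star$ by $\sigma(\alpha):=\alpha\circ\sigma^{-1}$. Then $\sigma(\fg_\alpha)=\fg_{\sigma(\alpha)}$, so $\sigma$ permutes $R$, and $\sigma(t_\alpha)=t_{\sigma(\alpha)}$ for $\alpha\in R$. On both $\fg$ and $T^\star$, put
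\[
\pi:=\frac1m\sum_{i=0}^{m-1}\sigma^i.
\]
On $\fg$, this is the projection onto $\fg^0$ given by the grading. On $T^\star$, we have $\pa=\alpha\circ\pi|_T$, so $\pa$ may be identified with the restriction of $\alpha$ to $T^0$. For $\alpha,\beta\in R$, it follows that
\begin{equation}\label{average}
t_\pa=\pi(t_\alpha)\andd(\pb,\pa)=(\pb,\alpha)=\frac1m\sum_{i=0}^{m-1}(\sigma^i(\beta),\alpha).
\end{equation}

We write $\fg_\pa$ for the $T^0$-weight space of weight $\pa$, that is, the sum of all $\fg_\beta$ with $\pb=\pa$. In particular, $\fg_{\pi(0)}$ is the centralizer of $T^0$, and may be larger than $\fg_0$. These spaces are $\sigma$-stable, so $\fg$ is the direct sum of the spaces $\fg^h_\pa$, for $h\in\Z_m$ and $\pa\in\pi(R)$. The last two conditions of \cite{AHY} read as follows.
\begin{itemize}
\item[(A4)] $\fg^0_{\pi(0)}\subseteq\fg_0$.
\item[(A5)] $T^h\neq\{0\}$ for every $h\in\Z_m$ with $\{0\}\neq\fg^h_{\pi(0)}\subseteq\fg_0$.
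\end{itemize}

The following lemma carries (\ref{normal}) over to the spaces $\fg^h_\pa$. Its first case replaces the orbit computations of \cite{AHY}. Its second case is handled as in \cite[Lemma 4.8]{AHY}.

\begin{lem}\label{pairs}
Assume (A4), and assume that (A5) holds or $\fg_0$ is abelian. If $\alpha\in R$, $h\in\Z_m$ and $\fg^h_\pa\neq\{0\}$, then there are $x\in\fg^h_\pa$ and $y\in\fg^{-h}_{\pi(-\alpha)}$ with
\[
(x,y)=1\andd[x,y]=t_\pa.
\]
\end{lem}

\begin{proof}
Let $p:\fg\to\fg_0$ be the projection along $\bigoplus_{\beta\neq0}\fg_\beta$. Its image and kernel are $\sigma$-stable, so $p\pi=\pi p$.

Suppose first that some $x\in\fg^h_\pa$ has a nonzero component $x_\beta\in\fg_\beta$ with $\beta\neq0$. Then $\pb=\pa$. By the division property and (\ref{normal}), there is $f\in\fg_{-\beta}$ with $(x_\beta,f)=1$ and $[x_\beta,f]=t_\beta$. Thus $(x,f)=1$ and $p[x,f]=t_\beta$. Let $y\in\fg^{-h}_{\pi(-\alpha)}$ be the component of $f$ of degree $-h$. As $x$ has degree $h$, we get $(x,y)=(x,f)=1$ and $[x,y]=\pi[x,f]$. Moreover, $[x,y]\in\fg^0_{\pi(0)}\subseteq\fg_0$ by (A4). Hence
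\begin{equation}\label{key}
[x,y]=p\pi[x,f]=\pi p[x,f]=\pi(t_\beta)=t_\pa.
\end{equation}

Otherwise $\fg^h_\pa\subseteq\fg_0$, which forces $\pa=0$. Put $H:=\fg_0$ if $\fg_0$ is abelian, and $H:=T$ if it is not. In both cases $H$ is abelian and $H^h\neq\{0\}$, by (A5) in the second. By (\ref{pairing}), there are $x\in H^h$ and $y\in H^{-h}$ with $(x,y)=1$. They lie in $\fg_{\pi(0)}$, and $[x,y]=0=t_\pa$.
\end{proof}

\begin{lem}\label{finite}
If $\alpha,\beta\in R$ and $(\pa,\pa)\neq0$, then $\pb+n\pa\in\pi(R)$ for only finitely many $n\in\Z$.
\end{lem}

\begin{proof}
The scalars $(\pb+n\pa,\pa)$ are pairwise distinct, whereas the set $(\pi(R),\pa)$ is finite by (\ref{average}) and Lemma \ref{bound}.
\end{proof}

The next proof is modelled on the textbook argument that the Weyl group of an irreducible root system acts irreducibly \cite[Section 10.4]{Hu}.

\begin{lem}\label{connected}
If $R$ is indecomposable, then so is $\pi(R)$.
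\end{lem}

\begin{proof}
Let $\pi(R)^\times=P\uplus Q$ with $P\neq\emptyset$ and $P$ orthogonal to $Q$. Then an element of $\pi(R)$ lies in $P$ exactly when it is not orthogonal to $P$. Put
\[
S:=\{\alpha\in R\mid\pa\in P\}\andd U:=\spn_\F S.
\]
By (\ref{average}), a root $\alpha$ with $\pa\in\pi(R)^\times$ lies in $R^\times$. Thus $\emptyset\neq S\subseteq R^\times$ and $Q\subseteq\pi(R^\times)$.

We claim that a root $\beta$ which is not orthogonal to $U$ lies in $U$. Choose $\alpha\in S$ with $(\beta,\alpha)\neq0$. By Lemma \ref{bound}, $(\alpha,\alpha)\neq0$, so by (\ref{string}), $\gamma:=\beta-n\alpha$ is a root for some $n\neq0$. The difference $\pb-\pi(\gamma)=n\pa$ is not orthogonal to $P$, so one of $\pb$ and $\pi(\gamma)$ is not orthogonal to $P$. Hence $\beta\in S$ or $\gamma\in S$, and in either case $\beta\in U$.

By the claim, $R^\times\setminus U$ is orthogonal to the nonempty set $R^\times\cap U$. As $R$ is indecomposable, $R^\times\subseteq U$, and so $Q\subseteq\pi(U)=\spn_\F P$. Thus $Q$ is orthogonal to itself as well as to $P$, hence to all of $\pi(R)$. This means that $Q=\emptyset$.
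\end{proof}

\section{\bf Extended affinization}\label{aff}

In this section, we recall the construction of \cite[Section 6]{AHY} and prove the theorem. In addition to $(\fg,T)$ and $\sigma$, the construction uses the following data:
\begin{itemize}
\item a torsion free abelian group $\Lambda$ and an epimorphism $\rho:\Lambda\to\Z_m$, written $\lambda\mapsto\bar\lambda$;
\item a unital commutative associative graded algebra $\CA=\bigoplus_{\lambda\in\Lambda}\CA^\lambda$ which is {\it predivision with support $\Lambda$}, meaning that every $\CA^\lambda$ contains an invertible element;
\item a nondegenerate symmetric bilinear form $\epsilon$ on $\CA$ such that $\epsilon(aa',a'')=\epsilon(a,a'a'')$, $\epsilon(\CA^\lambda,\CA^\mu)=\{0\}$ for $\lambda+\mu\neq0$, and $c:=\epsilon(1,1)\neq0$.
\end{itemize}
If $a\in\CA^\lambda$ is invertible, then $a^{-1}\in\CA^{-\lambda}$ and $\epsilon(a,a^{-1})=c$.

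The {\it loop algebra} is the subalgebra
\[
\tilde\fg:=\bigoplus_{\lambda\in\Lambda}\tilde\fg^\lambda,\qquad\tilde\fg^\lambda:=\fg^{\bar\lambda}\otimes\CA^\lambda,
\]
of $\fg\otimes\CA$. It is nonzero because $\rho$ is onto. The formula $(x\otimes a,y\otimes b):=(x,y)\epsilon(a,b)$ gives it an invariant symmetric form, with $(\tilde\fg^\lambda,\tilde\fg^\mu)=\{0\}$ for $\lambda+\mu\neq0$. This form is nondegenerate, since on $\tilde\fg^\lambda\times\tilde\fg^{-\lambda}$ it is a tensor product of two nondegenerate pairings.

Regard $\Lambda$ as a subgroup of $\CV:=\F\otimes_\Z\Lambda$. Choose a basis of $\CV$ inside $\Lambda$, and let $\CV^\dag\subseteq\CV^\star$ be the span of its coordinate functions. Put
\[
\hat\fg:=\tilde\fg\oplus\CV\oplus\CV^\dag\andd\hat T:=(T^0\otimes1)\oplus\CV\oplus\CV^\dag.
\]
In $\hat\fg$, the space $\CV$ is central, $\CV^\dag$ is abelian, and
\[
[d,x]:=d(\lambda)x,\qquad[x,y]:=[x,y]_{\tilde\fg}+(x,y)\lambda\qquad(d\in\CV^\dag,\ x\in\tilde\fg^\lambda,\ y\in\tilde\fg).
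\]
This is a Lie algebra. Indeed, for $x,y,z\in\tilde\fg$ of degrees $\lambda,\mu,\nu$, the $\CV$-component of the Jacobi sum is $(x,[y,z]_{\tilde\fg})(\lambda+\mu+\nu)=0$, and $\CV^\dag$ acts on $\tilde\fg\oplus\CV$ by commuting degree derivations.

Extend the form symmetrically to $\hat\fg$ by $(d,v):=d(v)$ for $d\in\CV^\dag$ and $v\in\CV$, with $\CV$ and $\CV^\dag$ totally isotropic and orthogonal to $\tilde\fg$. The extension is invariant, because $(d,[x,y])=([d,x],y)$ for $x,y\in\tilde\fg$.

We embed $(T^0)^\star\oplus\Lambda$ in $\hat T^\star$ by $(\xi+\lambda)(t\otimes1+v+d):=\xi(t)+d(\lambda)$. Then $\hat T$ acts on $\fg^{\bar\lambda}_\pa\otimes\CA^\lambda$ through $\pa+\lambda$, and trivially on $\CV\oplus\CV^\dag$. So $(\hat\fg,\hat T)$ is a toral pair, and $\hat\fg$ is the sum of the spaces
\begin{equation}\label{spaces}
\hat\fg_{\pa+\lambda}=\begin{cases}
\fg^{\bar\lambda}_\pa\otimes\CA^\lambda&\text{if }\pa+\lambda\neq0,\\
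(\fg^0_{\pi(0)}\otimes\CA^0)\oplus\CV\oplus\CV^\dag&\text{if }\pa+\lambda=0,
\end{cases}
\end{equation}
for $\alpha\in R$ and $\lambda\in\Lambda$. The functional $\pa+\lambda$ is represented by $c^{-1}t_\pa\otimes1+\lambda\in\hat T$, whence
\begin{equation}\label{hatform}
(\pa+\lambda,\pb+\mu)=c^{-1}(\pa,\pb),
\end{equation}
the form on the right being that of $\spn_\F R$. Finally, for $h\in\Z_m$ put
\[
R_h:=\{\alpha\in R\mid\fg^h_\pa\neq\{0\}\}.
\]

\begin{thm}[{\cite[Theorem 6.21]{AHY}}]\label{main}
Let $\sigma$ be an automorphism, satisfying (A1)--(A4), of a division IARA $(\fg,T)$ with root system $R$. Assume that (A5) holds or $\fg_0$ is abelian, and let $\Lambda,\rho,\CA,\epsilon$ be as above.

(i) The pair $(\hat\fg,\hat T)$ is an IARA, and its root system is
\[
\hat R=\{0\}\cup\bigcup_{\lambda\in\Lambda}(\pi(R_{\bar\lambda})+\lambda).
\]
The term $\{0\}$ can be omitted if and only if $\fg^0\neq\{0\}$.

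(ii) $\hat R$ is indecomposable whenever $R$ is.

(iii) If $\fg_0=T$ and $\CA^0=\F$, then $\hat\fg_0=\hat T$; that is, $\hat T$ is a splitting Cartan subalgebra.
\end{thm}

\begin{proof}
(i) The formula for $\hat R$ is read off from (\ref{spaces}). The union over $\Lambda$ contains $0$ exactly when $\fg^0_{\pi(0)}\neq\{0\}$. This is equivalent to $\fg^0\neq\{0\}$, since $\fg^0_{\pi(0)}$ contains $T^0$, and equals $\fg^0$ if $T^0=\{0\}$.

The form is nondegenerate on $\tilde\fg$ and on $\CV\oplus\CV^\dag$. It is nondegenerate on $T^0\otimes1$ by (\ref{pairing}), as $c\neq0$. This gives (IA1).

For (IA2), let $\pa+\lambda$ be a nonzero root. Take $x,y$ from Lemma \ref{pairs} with $h=\bar\lambda$, and an invertible $a\in\CA^\lambda$. Then $x\otimes a$ and $y\otimes a^{-1}$ lie in the root spaces of $\pm(\pa+\lambda)$, and
\[
[x\otimes a,y\otimes a^{-1}]=t_\pa\otimes1+c\lambda\in\hat T\setminus\{0\}.
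\]

For (IA3), let $u\in\hat\fg_{\pa+\lambda}$ with $(\pa+\lambda,\pa+\lambda)\neq0$. By (\ref{hatform}), $(\pa,\pa)\neq0$. The operator $(\ad u)^n$ maps $\hat\fg_{\pb+\mu}$ into the space of weight $\pb+n\pa+\mu+n\lambda$, which is zero for large $n$ by Lemma \ref{finite}. So $\ad u$ is locally nilpotent.

(ii) The map $\hat R\to\pi(R)$, $\pa+\lambda\mapsto\pa$, is onto, since $\rho$ is onto and $R=\bigcup_hR_h$. By (\ref{hatform}), it multiplies the form by $c$. So it carries a partition of $\hat R^\times$ into two nonempty orthogonal parts to two nonempty orthogonal sets whose union is $\pi(R)^\times$. These sets are disjoint, because a common element would be orthogonal to all of $\pi(R)$. Now apply Lemma \ref{connected}.

(iii) By (A4), $T^0\subseteq\fg^0_{\pi(0)}\subseteq\fg^0\cap T=T^0$. Hence $\hat\fg_0=\hat T$ by (\ref{spaces}).
\end{proof}

\begin{rem}
(i) The standing convention $R\neq\{0\}$ of \cite{AHY} was not used. When it holds, it passes to $\hat R$. Indeed, if $\Lambda=\{0\}$, then $m=1$ and $\hat R=R$. Otherwise the fibers of $\rho$ are infinite, and so is $\hat R$.

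(ii) If $\pa\neq0$, the first case in the proof of Lemma \ref{pairs} applies to every nonzero $x\in\fg^h_\pa$, and it uses only (A1)--(A4). Together with (\ref{pairing}) and Lemma \ref{finite}, this shows that under (A1)--(A4), $(\fg,T^0)$ is an IARA and $(\fg^0,T^0)$, if nonzero, is a division IARA. These are the main assertions of \cite[Theorems 4.5 and 5.1]{AHY}.
\end{rem}

\section{\bf An example}\label{example}

In this section, we show that the hypotheses of Theorem \ref{main} allow $\fg^0=\{0\}$, even when $R\neq\{0\}$.

\begin{ex}
Let $\F=\mathbb C$, and let $\fg$ have the basis $z,d,e_1,e_2,f_1,f_2$, with
\[
[d,e_i]=e_i,\quad[d,f_i]=-f_i,\quad[e_i,f_i]=z,\qquad(e_i,f_i)=(z,d)=1\qquad(i=1,2).
\]
All other brackets and inner products of basis vectors, apart from those forced by symmetry, are zero. With $T:=\F z\oplus\F d=\fg_0$, this is a division IARA. Its roots are $0$ and $\pm\delta$, where $t_\delta=z$ and $(\delta,\delta)=0$. Let $\sigma$ act as $-\id$ on $T$, and by
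\[
e_1\mapsto f_2,\qquad e_2\mapsto-f_1,\qquad f_1\mapsto e_2,\qquad f_2\mapsto-e_1.
\]
Then $\sigma$ preserves the bracket and the form, and $\sigma^2=-\id$ on $\fg_\delta\oplus\fg_{-\delta}$. So $\sigma$ has order $m=4$ and $\fg^0=\{0\}$. In particular, (A1)--(A4) hold, and $\fg_0$ is abelian. Take $\Lambda=\Z$ and $\CA=\F[t^{\pm1}]$, with $\rho$ the reduction modulo $4$ and $\epsilon(t^i,t^j)=\delta_{i+j,0}$. Then $\hat\fg_0=\CV\oplus\CV^\dag\neq\{0\}$, although $0$ lies in none of the sets $\pi(R_{\bar\lambda})+\lambda$.
\end{ex}

\end{document}
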